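\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\Supp}{Supp}

\title[Half-spaces, harmonic cocycles, and a CLT]{Half-spaces, Harmonic Cocycles,
and the Central Limit Theorem for CAT(0) cubical complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
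Let $G$ be a countable group with a nonelementary action on a finite-dimensional
CAT(0) cubical complex, and let $(Z_n)$ be a random walk on $G$ whose law is
generating and has finite second moment. Fern\'os, L\'ecureux and Math\'eus proved
that $d(o,Z_no)$ satisfies a Central Limit Theorem with positive variance. We give
a short proof of this theorem. The combinatorial distance is the square of a
Hilbert norm, and the Flipping Lemma implies that the underlying representation
has a spectral gap. Expanding the square then exhibits $d(o,Z_no)$ as a linear
term plus a martingale, up to an error bounded in $L^2$. The proof uses no
boundary theory, hyperbolic space or product decomposition. It also shows that
the drift is positive and bounds the variance from below explicitly.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a countable group $G$ acting by automorphisms on a finite-dimensional
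CAT(0) cubical complex $X$, with combinatorial distance $d$ and base vertex $o$.
Fix a probability measure $\mu$ on $G$ whose support generates $G$ as a semigroup.
The associated random walk is $Z_n=g_1\cdots g_n$, where the $g_i$ are independent
with law $\mu$. The purpose of this paper is to give a short proof of the
following theorem of Fern\'os, L\'ecureux and Math\'eus \cite[Theorem 1.1]{FLM24}.

\begin{theorem}\label{maintheorem}
Suppose that $G$ acts nonelementarily on $X$ and that
$$\sum_{g\in G}\mu(g)\,d(o,go)^2<\infty .$$
Then there are $\lambda>0$ and $\sigma>0$ such that $d(o,Z_no)/n\to\lambda$ almost
surely and
$$\frac{d(o,Z_no)-n\lambda}{\sqrt n}\longrightarrow \mathcal N(0,\sigma^2)
\quad\text{in distribution.}$$
Moreover, $\sigma^2\geq N\,\mu^{*N}(e)\,\lambda^2$ for every $N\geq1$.
\end{theorem}

The positivity of the drift $\lambda$ was first obtained in \cite{FLM18}, and the
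last inequality is a by-product of our argument. The earlier results closest to
Theorem~\ref{maintheorem} are the following.
\begin{itemize}
\item Le Page \cite{LePage} treated linear groups, Sawyer and Steger \cite{SS} and
Ledrappier \cite{Led} treated trees and free groups, and Bj\"orklund \cite{Bjo}
treated hyperbolic groups. All of them assume more than a second moment.
\item Benoist and Quint \cite{BQlin,BQhyp} reached the second moment condition for
linear and hyperbolic groups, by centering a cocycle on a boundary.
\item Mathieu and Sisto \cite{MS} showed that the Central Limit Theorem follows
from deviation inequalities, and proved these for acylindrically hyperbolic groups.
\item Le Bars \cite{LeBars} carried the Benoist--Quint method over to CAT(0)
spaces with contracting isometries.
\item Choi \cite{Choi} proved deviation inequalities, and hence the Central Limit
Theorem, for spaces with contracting isometries. He uses Gou\"ezel's pivotal times.
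\end{itemize}

The proof in \cite{FLM24} follows Benoist and Quint. It rests on the stationary
measures on the Roller boundary, on the hyperbolicity of the contact graph, and on
linear progress for random walks on hyperbolic spaces. Reducible complexes require
a multidimensional limit theorem and an induced walk on a subgroup of finite
index, and the positivity of $\sigma$ requires regular isometries. The methods of
Le Bars and Choi start from contracting isometries. In a cubical complex these
come from rank rigidity, and a product of two unbounded complexes has none.

We work instead in the Hilbert space $\ell^2(\frakH)$, where $\frakH$ is the set of
half-spaces. It is classical \cite{NR} that $d(o,go)=\|b(g)\|^2$ for a cocycle
$b\colon G\to\ell^2(\frakH)$. Thus $d(o,Z_no)$ is the squared norm of a sum of $n$
increments, and we expand this square. Everything then depends on distant
increments being almost orthogonal, which is a consequence of the following
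statement.

\begin{theorem}\label{thm:mean}
If the action of $G$ on $X$ is nonelementary and essential, then there is no
$G$-invariant mean on $\frakH$.
\end{theorem}

Its proof takes half a page and applies to reducible and irreducible complexes
alike. Beyond standard facts, we quote two results of Caprace and Sageev (the
essential core and the Flipping Lemma) and the Central Limit Theorem for
stationary martingale differences. No result of \cite{FLM18} or \cite{FLM24} is
used. The second theorem of \cite{FLM24}, which identifies the boundary of the
contact graph, is neither needed nor reproved.

Several ideas below have earlier sources. Erschler and Ozawa \cite{EO} studied
$\|b(Z_n)\|^2$ for Hilbert space cocycles at the scale of the law of large numbers.
They pass to a harmonic cocycle, identify the limit of $\E\|b(Z_n)\|^2/n$ with its
energy, and control squared inner products by an averaging operator. We follow the
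same route to the scale $\sqrt n$, which a spectral gap makes possible.
Theorem~\ref{thm:mean} is close to a result of Delzant and Py \cite[\S 2.3]{DP}. For
irreducible complexes, they obtain a hyperplane with nonamenable Schreier graph by
playing ping-pong with strongly separated hyperplanes. The passage from
nonamenability to a spectral gap is the argument of Kesten \cite{Kes} and Day
\cite{Day}, and approximation by a stationary martingale is Gordin's method
\cite{Gor}. Finally, returns of the walk to the identity are also behind the
positivity of the variance in \cite{MS} and \cite{FLM24}.

\section{Background}

General references for this section are \cite{Sag} and \cite{CS}. We regard
half-spaces as nonempty sets of vertices and write $h^*$ for the complement of
$h\in\frakH$. If $U_x$ is the set of half-spaces containing the vertex $x$, then
$\#(U_x\triangle U_y)=2d(x,y)$.

Two half-spaces $h,k$ are \emph{parallel} if one of $k,k^*$ is contained in one of
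$h,h^*$ (equality is allowed), and \emph{transverse} otherwise. A family of
pairwise transverse half-spaces has at most $\dim X$ members.

\begin{definition}
Equip $X$ with its CAT(0) metric and let $\partial_\infty X$ be its visual
boundary. The action of $G$ is
\begin{itemize}
\item \emph{nonelementary} if it has no finite orbit in $X\cup\partial_\infty X$;
\item \emph{essential} if no orbit stays in a bounded neighborhood of a half-space.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:basic}
A nonelementary action has unbounded orbits, because a bounded orbit would give a
fixed point in $X$ \cite[II.2.8]{BH}. Both properties in the definition pass to a
subgroup $G_0$ of finite index. Indeed, if $G_0x$ is finite then so is $Gx$, and for
$x\in X$ the orbit $Gx$ lies in a bounded neighborhood of $G_0x$.
\end{remark}

\begin{theorem}[Caprace--Sageev {\cite[Proposition 3.5 and \S1.2]{CS}}]\label{thm:CS}
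Suppose that $G$ fixes no point of $X\cup\partial_\infty X$.
\begin{enumerate}
\item \emph{(Essential core)} After a cubical subdivision if necessary, $X$ contains
a nonempty $G$-invariant convex subcomplex on which $G$ acts essentially.
\item \emph{(Flipping Lemma)} If the action on $X$ is essential, then for every
$h\in\frakH$ there is $g\in G$ with $h^*\subset gh$.
\end{enumerate}
\end{theorem}

Let $\pi$ be the permutation representation of $G$ on the real Hilbert space
$\ell^2(\frakH)$, given by $(\pi(g)u)(h)=u(g^{-1}h)$. A \emph{cocycle} is a map
$c\colon G\to\ell^2(\frakH)$ such that
$$c(gg')=c(g)+\pi(g)c(g')\qquad(g,g'\in G).$$
A cocycle satisfies $c(e)=0$ and $\|c(g^{-1})\|=\|c(g)\|$. Since $gU_x=U_{gx}$, the
formula $b(g)=\frac1{\sqrt2}(\one_{U_{go}}-\one_{U_o})$ defines a cocycle, and
\begin{equation}\label{eq:b}
\|b(g)\|^2=d(o,go).
\end{equation}

The limit theorem we shall quote is the following.

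\begin{theorem}[Billingsley \cite{Bil}, Ibragimov \cite{Ibr}]\label{thm:mart}
Let $(D_j)_{j\geq1}$ be a stationary ergodic sequence of square-integrable
martingale differences. Then $(D_1+\dots+D_n)/\sqrt n$ converges in distribution to
$\mathcal N(0,\E D_1^2)$.
\end{theorem}

\section{Means on the set of half-spaces}\label{sec:mean}

A \emph{mean} on $\frakH$ is a finitely additive probability measure defined on all
subsets of $\frakH$. The idea of the proof below is that an invariant mean would
sort the half-spaces into finitely many classes. A subgroup of finite index
preserving every class would then be unable to flip some half-space.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Suppose that $m$ is a $G$-invariant mean. The involution $h\mapsto h^*$ commutes with
$G$, so by averaging we may assume that it also preserves $m$. For $h\in\frakH$ put
$$A(h)=\{k\in\frakH: k\subseteq h\},\qquad a(h)=m(A(h)).$$
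Choose a maximal family $h_1,\dots,h_r$ of pairwise transverse half-spaces. Every
half-space is parallel to some $h_i$. Hence $\frakH$ is covered by the $2r$ sets
$A(h_i)$, $A(h_i^*)$ and their images under the involution. We shall reach a
contradiction by showing that $a$ vanishes identically.

\medskip
\textbf{Finitely many classes.}
Given $h$, the Flipping Lemma provides $g$ with $h^*\subset gh$, so
$a(h^*)\leq a(gh)=a(h)$. By symmetry, $a(h^*)=a(h)$. If $k\subseteq h$, then
$h^*\subseteq k^*$, and therefore
$$a(k)\leq a(h)=a(h^*)\leq a(k^*)=a(k).$$
So the inclusions $A(k)\subseteq A(h)$ and $A(h^*)\subseteq A(k^*)$ are equalities up
to $m$-null sets. Write $[h]$ for the class of $A(h)$ modulo $m$-null sets. We have
shown that $\{[k],[k^*]\}=\{[h],[h^*]\}$ whenever $h$ and $k$ are parallel. In
particular, every class $[k]$ is one of the $2r$ classes $[h_i]$, $[h_i^*]$.

\medskip
\textbf{Every class is null.}
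As $m$ is invariant, $G$ acts on this finite set of classes by $g[h]=[gh]$. The
kernel $G_0$ of this action has finite index in $G$, so the Flipping Lemma applies
to $G_0$ by Remark~\ref{rem:basic}. Given $h$, choose $g\in G_0$ with $h^*\subset gh$.
Then $A(h^*)$ is contained in $A(gh)$, which agrees with $A(h)$ up to a null set. But
$A(h^*)$ and $A(h)$ are disjoint. Thus $a(h^*)=0$ for every $h$, as required.
\end{proof}

\section{Random walks}\label{sec:walks}

Until the proof of Theorem~\ref{maintheorem} at the end of the paper, we assume
that the action is nonelementary and essential and that $\mu$ has finite second
moment. For a random number or vector $V$ we write
$\|V\|_{L^2}=(\E\|V\|^2)^{1/2}$.

\subsection{The averaging operator}

Let $P=\sum_g\mu(g)\pi(g)$. Then $\|P\|\leq1$ and $P^n=\sum_g\mu^{*n}(g)\pi(g)$.

\begin{proposition}\label{prop:gap}
There are $C>0$ and $0<\rho<1$ such that $\|P^n\|^{1/2}\leq C\rho^n$ for all $n\geq0$.
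\end{proposition}

\begin{proof}
By the spectral radius formula, it suffices to show that the complexification of
$P$ has no spectral value $z$ with $|z|=1$. Such a $z$ would lie on the boundary of
the spectrum, so there would be unit vectors $f_n$ with $\|Pf_n-zf_n\|\to0$. Then
$$\sum_g\mu(g)\,\|\pi(g)f_n-zf_n\|^2=2-2\operatorname{Re}\ip{Pf_n}{zf_n}\longrightarrow0,$$
so $\|\pi(g)f_n-zf_n\|\to0$ for each $g\in\Supp(\mu)$. Taking limits along a
nonprincipal ultrafilter $\omega$, we get a mean
$m(E)=\lim_\omega\sum_{h\in E}|f_n(h)|^2$ which is invariant under $\Supp(\mu)$, and
hence under $G$. This contradicts Theorem~\ref{thm:mean}.
\end{proof}

The next lemma is the only estimate in the paper.

\begin{lemma}\label{lem:decay}
Let $V,W$ be random vectors in $\ell^2(\frakH)$ and let $\gamma$ be a random element
of $G$ with law $\mu^{*n}$, where $n\geq0$. If $V,\gamma,W$ are independent, then
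$$\|\ip{V}{\pi(\gamma)W}\|_{L^2}\leq C\rho^n\,\|V\|_{L^2}\|W\|_{L^2}.$$
\end{lemma}

\begin{proof}
For fixed vectors $u,w$, the number $|\ip{u}{\pi(g)w}|$ is at most $\|u\|\|w\|$. It is
also at most $\ip{|u|}{\pi(g)|w|}$, because $\pi(g)$ permutes the coordinates.
Multiplying the two bounds and averaging over $g$ gives
$$\E\,\ip{u}{\pi(\gamma)w}^2\leq\|u\|\|w\|\,\ip{|u|}{P^n|w|}\leq\|P^n\|\,\|u\|^2\|w\|^2 .$$
Now integrate over the laws of $V$ and $W$ and apply Proposition~\ref{prop:gap}.
\end{proof}

\subsection{The harmonic cocycle}

By \eqref{eq:b}, the series $\bar b=\sum_g\mu(g)b(g)$ converges absolutely. By
Proposition~\ref{prop:gap}, so does $v=\sum_{n\geq0}P^n\bar b$, and $v-Pv=\bar b$. Define
$$c(g)=b(g)+\pi(g)v-v,\qquad \lambda=\sum_g\mu(g)\|c(g)\|^2 .$$
We shall see that $\lambda$ is the drift.

\begin{lemma}\label{lem:harmonic}
The map $c$ is a cocycle, and
$$\sum_g\mu(g)c(g)=0,\qquad \sum_g\mu(g)\|c(g)\|^4<\infty,\qquad 0<\lambda<\infty.$$
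\end{lemma}

\begin{proof}
Both $b$ and $g\mapsto\pi(g)v-v$ are cocycles, and the average of $c$ is
$\bar b+Pv-v=0$. The inequality $\|c(g)\|^2\leq2d(o,go)+8\|v\|^2$ and the moment
assumption give the two finiteness statements. If $\lambda=0$, then $c$ vanishes on
$\Supp(\mu)$, hence on $G$ by the cocycle identity. Then
$d(o,go)=\|v-\pi(g)v\|^2\leq4\|v\|^2$ for all $g$, contrary to Remark~\ref{rem:basic}.
\end{proof}

\section{Proof of the Central Limit Theorem}\label{sec:CLT}

To obtain a stationary martingale, we give the walk an infinite past. Let
$(g_i)_{i\in\Z}$ be the coordinates on $(G^\Z,\mu^{\otimes\Z})$, and let $\F_j$ be the
$\sigma$-algebra generated by the $g_i$ with $i\leq j$. Define $Z_i$ for all $i\in\Z$
by $Z_0=e$ and $Z_i=Z_{i-1}g_i$.

\subsection{Estimates on the increments}

Put $u_i=c(Z_i)-c(Z_{i-1})$, so that $c(Z_n)=u_1+\dots+u_n$ for $n\geq1$. The cocycle
identity gives
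$$u_i=\pi(Z_{i-1})c(g_i)=-\pi(Z_i)c(g_i^{-1}).$$
Hence $\|u_i\|=\|c(g_i)\|$ and, with empty products equal to $e$,
\begin{align}
\ip{u_i}{u_j}&=-\ip{c(g_i^{-1})}{\pi(g_{i+1}\cdots g_{j-1})\,c(g_j)} && (i<j),\label{eq:uu}\\
\ip{v}{u_j}&=\ip{v}{\pi(g_1\cdots g_{j-1})\,c(g_j)} && (j\geq1),\notag\\
\ip{u_i}{\pi(Z_n)v}&=-\ip{c(g_i^{-1})}{\pi(g_{i+1}\cdots g_n)\,v} && (i\leq n).\notag
\end{align}
Lemma~\ref{lem:decay} applies to each right-hand side. With
$K=C\max(\lambda,\|v\|^2)$, it gives, in the same ranges of indices,
\begin{equation}\label{eq:decay}
\begin{gathered}
\|\ip{u_i}{u_j}\|_{L^2}\leq K\rho^{j-i-1},\qquad
\|\ip{v}{u_j}\|_{L^2}\leq K\rho^{j-1},\\
\|\ip{u_i}{\pi(Z_n)v}\|_{L^2}\leq K\rho^{n-i}.
\end{gathered}
\end{equation}

\subsection{Central Limit Theorem}

Define
$$Y_j=\|u_j\|^2+2\sum_{i=-\infty}^{j-1}\ip{u_i}{u_j},\qquad S_n=Y_1+\dots+Y_n .$$
By \eqref{eq:decay}, the series converges absolutely, both in $L^2$ and almost
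surely. Separating the indices $i\geq1$ from the indices $i\leq0$, we find
\begin{equation}\label{eq:S}
S_n=\|c(Z_n)\|^2+2\sum_{i\leq0}\ip{u_i}{c(Z_n)} .
\end{equation}

\begin{proposition}\label{prop:approx}
\leavevmode
\begin{enumerate}
\item The sequence $(Y_j-\lambda)$ is a stationary ergodic sequence of
square-integrable martingale differences for the filtration $(\F_j)$.
\item The sequence $R_n=d(o,Z_no)-S_n$, $n\geq1$, is bounded in $L^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:uu}, $Y_j$ is a function of $(g_j,g_{j-1},\dots)$, and this function
does not depend on $j$. So $Y_j$ is $\F_j$-measurable, and the sequence is stationary
and ergodic because the Bernoulli shift is ergodic. The term
$\|u_j\|^2=\|c(g_j)\|^2$ is in $L^2$ by Lemma~\ref{lem:harmonic}, hence so is $Y_j$.
Since $g_j$ is independent of $\F_{j-1}$ and $\E\,c(g_j)=0$, formula \eqref{eq:uu} shows
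that $\E[\ip{u_i}{u_j}\mid\F_{j-1}]=0$ for $i<j$. Therefore
$\E[Y_j\mid\F_{j-1}]=\E\|c(g_j)\|^2=\lambda$.

(2) We have $d(o,Z_no)=\|c(Z_n)+v-\pi(Z_n)v\|^2$ by \eqref{eq:b}. Expanding this
square and subtracting \eqref{eq:S} gives
\begin{align*}
R_n=\|v-\pi(Z_n)v\|^2&+2\sum_{j=1}^n\ip{v}{u_j}-2\sum_{i=1}^n\ip{u_i}{\pi(Z_n)v}\\
&-2\sum_{i\leq0}\sum_{j=1}^n\ip{u_i}{u_j}.
\end{align*}
By \eqref{eq:decay},
$\|R_n\|_{L^2}\leq4\|v\|^2+4K(1-\rho)^{-1}+2K(1-\rho)^{-2}$.
\end{proof}

\begin{theorem}\label{thm:gaussian}
Let $\sigma^2=\E(Y_1-\lambda)^2$. Then $d(o,Z_no)/n\to\lambda$ almost surely, and
$(d(o,Z_no)-n\lambda)/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma^2)$.
\end{theorem}

\begin{proof}
Both statements hold with $S_n$ in place of $d(o,Z_no)$, by Birkhoff's Ergodic
Theorem and Theorem~\ref{thm:mart}. Since $(R_n)$ is bounded in $L^2$, we have
$R_n/\sqrt n\to0$ in probability. We also have $\E\sum_n(R_n/n)^2<\infty$, so
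$R_n/n\to0$ almost surely.
\end{proof}

\subsection{Non-degeneracy of the limit law}

\begin{proposition}\label{prop:nondeg}
For every $N\geq1$ we have $\sigma^2\geq N\mu^{*N}(e)\lambda^2$. In particular,
$\sigma>0$.
\end{proposition}

\begin{proof}
On the event $\{Z_N=e\}$ we have $c(Z_N)=0$, and hence $S_N=0$ by \eqref{eq:S}. As
martingale differences are orthogonal,
$$N\sigma^2=\E(S_N-N\lambda)^2\geq\Ps(Z_N=e)\,N^2\lambda^2 .$$
Finally, $\lambda>0$ by Lemma~\ref{lem:harmonic}, and $\mu^{*N}(e)>0$ for some $N\geq1$
because $\Supp(\mu)$ generates $G$ as a semigroup.
\end{proof}

It remains to remove the assumption that the action is essential.

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Cubical subdivision multiplies the distances between the original vertices by $2$.
Replacing $o$ by another vertex $o'$ changes $d(o,go)$ by at most $2d(o,o')$. Neither
operation affects the hypotheses or the validity of the conclusions. By
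Theorem~\ref{thm:CS}(1), we may therefore assume that $o$ lies in an invariant convex
subcomplex $X'$ on which $G$ acts essentially. The combinatorial distance of $X'$ is
the restriction of $d$, and the action on $X'$ is nonelementary because
$\partial_\infty X'\subseteq\partial_\infty X$. Now apply Lemma~\ref{lem:harmonic},
Theorem~\ref{thm:gaussian} and Proposition~\ref{prop:nondeg} to $X'$.
\end{proof}

\end{document}
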